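\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{subsec}[equation]{}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\supsect}[2]{\medskip\begin{center}\textbf{\thesection.#1.\ \ #2}\end{center}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wD}{\widetilde{D}}

\begin{document}

\title{A short comparison of higher order Toda brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

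\begin{abstract}
We give a short proof of Kharouf's theorem that the recursive and the cubical
higher order Toda brackets in a pointed simplicial model category agree. A
recursive Toda system determines, by an explicit formula, a cubical system with the
same value. Both directions of the theorem then follow from the naturality of the
cubical bracket. The model category need not be proper.
\end{abstract}

\maketitle

\section*{Introduction}

Toda brackets are a basic tool for computing homotopy groups of spheres
\cite{Toda}, and their longer versions have been defined in many ways (see, e.g.,
\cite{Ger,Coh,BBG,BBS}). Kharouf \cite{Kh} compared two definitions in a pointed
proper simplicial model category. The \emph{recursive} one takes cofibers
repeatedly, and the \emph{cubical} one glues coherent nullhomotopies over the
boundary of a cube. His main result \cite[Theorems 3.37 and 4.17]{Kh} says that the
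data for either bracket can be converted into data for the other, with the same
value up to weak equivalence. We give a simpler proof of this result.

\begin{topic}{The classical case}
Let $A\xrightarrow{f}B\xrightarrow{g}E\xrightarrow{h}W$ be given, with
nullhomotopies $F:CA\to E$ and $G:CB\to W$. The cubical value is the map
$CA\cup_A CA\to W$ glued from $G\circ Cf$ and $h\circ F$. Replace $W$ by $W/CB$.
We still have data for a cubical bracket, but the second nullhomotopy is now zero.
So the new value vanishes on the first cone, and factors through
$$
CA/A\longrightarrow E/B\longrightarrow W/CB .
$$
This composite is the recursive value.
\end{topic}

\begin{topic}{The general case and earlier approaches}
The same argument works in every order. To a recursive system $R$, with value
$\wT(R)$, we assign a cubical system $UR$ in which only the nullhomotopies starting
at the first object can be nonzero. Its value is $T(UR)=\wT(R)\circ\zeta$, where
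$\zeta$ is the standard equivalence between two models of the suspension. To a
cofibrant cubical system $X$ we assign a recursive system $VX$, by dividing the
objects of $X$ by iterated mapping cones. There are weak equivalences of cubical
systems
$$
X\xrightarrow{\ \rho\ }UVX\qquad\text{and}\qquad X'\xrightarrow{\ \varphi\ }UR ,
$$
where $\rho$ is a projection and $\varphi$ is a cofibrant replacement. Naturality of
$T$ for these two maps gives the two halves of the comparison (Theorems \ref{tone}
and \ref{ttwo}).

The statements, the system $VX$, and the partly strictified sequence underlying
$UR$ are due to Kharouf; for the last see \cite[Definition 3.1 and Lemma 3.3]{Kh}.
His proof, the only one we know of, regards this sequence as a generalized recursive
system. It encodes both kinds of systems as diagrams of cubes, and compares their
strict and homotopy cofibers by several inductions on the dimension. What is new
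here is that we regard the sequence as a \emph{cubical} system, and obtain all
stages of $VX$ at once as quotients. Diagrams of cubes are then needed only at the
end, to match our hypotheses and conclusions with those of \cite{Kh}.

Several ingredients are older. Cubical systems are the higher order chain complexes
of \cite{BBG}. Iterated mapping cones are used to define long brackets in
\cite{Coh,OO}, and strictification by collapsing cones appears in
\cite[\S1]{BBS}. Long brackets are described in \cite{BJT} by mapping the cones
$C\Sigma^kA$ into a strict chain complex. For related comparisons in other settings
see \cite[\S6]{Sag} and \cite[\S7]{Ari}. No result of these papers, or of
\cite{Kh}, is used in our proofs.
\end{topic}

\begin{notation}\label{nota}
Let $\Dd$ be a pointed simplicial model category. The strict cofiber of $u:A\to B$
is written $\cof(u)$ or $B/A$. The symbol $\approx$ means that two diagrams (for
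instance, two maps) are joined by a zigzag of objectwise weak equivalences.

Let $I=\Delta^1$, pointed at $1$. Put $CA=A\wedge I$, let $i:A\to CA$ be the
inclusion at $0$, and let $\pi:CA\to\Sigma A:=CA/A$ be the projection. (This
suspension is called $\widetilde{\Sigma}$ in \cite{Kh}.) The functor $C$ preserves
colimits. We use three standard facts.
\begin{enumerate}
\item[(M1)] If $A\to B$ is a cofibration and $K\subseteq K'$ are finite pointed
simplicial sets, then $A\wedge K'\cup_{A\wedge K}B\wedge K\to B\wedge K'$ is a
cofibration, which is trivial if either given map is \cite[\S4.2]{Hov}. So the cone
on a cofibrant object is cofibrant and weakly contractible, and $C$ preserves weak
equivalences of cofibrant objects \cite[Lemma 1.1.12]{Hov}.
\item[(M2)] The pushout of a weak equivalence of cofibrant objects along a
cofibration is a weak equivalence \cite[Proposition 13.1.2]{Hir}. So $B\to B/CA$ is
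a weak equivalence if $A$ is cofibrant and $CA\to B$ is a cofibration.
\item[(M3)] Given $A\to B\to E$, the map $B/A\to E/A$ is a cobase change of
$B\to E$. So its cofiber is $E/B$, and it is a cofibration if $B\to E$ is.
\end{enumerate}

The object $C^mA=A\wedge I^{\wedge m}$ has $m$ \emph{faces}, on each of which one
cone coordinate is $0$. Let $\partial C^mA$ be the smash product of $A$ with the
union of these faces in $I^{\wedge m}$, with $\partial C^0A=\ast$. A map out of
$\partial C^mA$ is a collection of maps on the faces which agree pairwise. Write
$q:C^mA\to C^mA/\partial C^mA=\Sigma^mA$ for the projection, so that
$q=\pi\circ Cq$ when $m\geq1$. Note that
\begin{equation}\label{efaces}
\text{$Cq$ restricts to $i\circ q$ on the last face, and to $0$ on the others.}
\end{equation}
Finally, put $L^nA:=\partial C^{n+1}A=C^nA\cup_{\partial C^nA}C(\partial C^nA)$.
Collapsing the cone gives $\zeta:L^nA\to\Sigma^nA$, which is $q$ on the last face
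and $0$ on the others. If $A$ is cofibrant, $\zeta$ is a weak equivalence by (M1)
and (M2).

We fix the order $n\geq1$ and put $N=n+3$. A double index $ab$ always satisfies
$1\leq a\leq b\leq N$ and $(a,b)\neq(1,N)$.
\end{notation}

\begin{topic}{Organization}
Sections \ref{srec} and \ref{scub} recall the two brackets, and the latter
introduces the mapping cones. Section \ref{sone} constructs $U$ and $V$ and proves
the first half of the comparison. Section \ref{stwo} proves the second half.
Section \ref{sdiag} translates the results into the diagrammatic terms of \cite{Kh}.
\end{topic}

\section{The recursive Toda bracket}\label{srec}

We begin with the definition in \cite[\S1.15]{Kh}, indexing each map by the two ends
of the segment on which it depends.

\begin{defn}\label{drec}
A commutative square is \emph{strongly cofibrant} if its initial object is
cofibrant, the two maps out of that object are cofibrations, and the \emph{corner
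map} from their pushout to the final object is a cofibration.

A \emph{recursive Toda system} $R$ consists of a linear diagram
$X_1\xrightarrow{f_1}\dotsb\xrightarrow{f_{N-1}}X_N$ and maps $H_{ab}$ for
$b-a\geq2$. By recursion on $b-a\geq1$ these determine maps
$$
\alpha_{ab}:\Sigma^{b-a-1}X_a\to Q_{a+1,b}\qquad\text{and}\qquad
\beta_{ab}:Q_{a,b-1}\to Z_{ab}
$$
with a common cofiber $Q_{ab}$. We start with $Q_{bb}=X_b$, $Z_{a,a+1}=X_{a+1}$ and
$\alpha_{a,a+1}=\beta_{a,a+1}=f_a$. For $b-a\geq2$, the map $H_{ab}$ must fit into a
strongly cofibrant square
\begin{equation}\label{esquare}
\vcenter{\xymatrix@C=50pt{
\Sigma^{b-a-2}X_a\ar[r]^{\alpha_{a,b-1}}\ar[d]_{i} &
Q_{a+1,b-1}\ar[d]^{\beta_{a+1,b}}\\
C\Sigma^{b-a-2}X_a\ar[r]^{H_{ab}} & Z_{a+1,b}.}}
\end{equation}
We put $Z_{ab}=\cof(H_{ab})$. The square induces $\alpha_{ab}$ between the cofibers
of its vertical maps, and $\beta_{ab}$ between those of its horizontal maps. The
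cofiber $Q_{ab}$ of either is the quotient of $Z_{a+1,b}$ by both $H_{ab}$ and
$\beta_{a+1,b}$.

The \emph{value} of $R$ is
$$
\wT(R):=\beta_{2N}\circ\alpha_{1,N-1}:\ \Sigma^nX_1\longrightarrow Z_{2N}.
$$
\end{defn}

In \cite{Kh} the maps $H_{ab}$, $\alpha_{ab}$ and $\beta_{ab}$ are called
$\widetilde{F}^{(k)}_a$, $\widetilde{\alpha}^{(k)}_a$ and
$\widetilde{\beta}^{(k)}_a$, where $k=b-a-1$.

\begin{remark}\label{rquot}
By construction $Q_{ab}$ and $Z_{ab}$ are quotients of $X_b$, and $\beta_{ab}$ is
induced by $f_{b-1}$. All four maps of a strongly cofibrant square are cofibrations.
Hence $X_b$ and $Z_{ab}$ are cofibrant, and by (M2) each of the projections
$X_b=Z_{b-1,b}\to Z_{b-2,b}\to\dotsb\to Z_{ab}$ is a weak equivalence.
\end{remark}

\section{The cubical Toda bracket}\label{scub}

We next recall the cubical bracket \cite[Definitions 2.11 and 2.13]{Kh}, and then
assemble the nullhomotopies with a given target into a single map.

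\supsect{A}{Cubical systems and their values}

For $F:C^kA\to B$ and $G:C^lB\to E$, write $G\cdot F:=G\circ C^lF$. This product is
associative. We label the cone coordinates of $C^{b-a-1}X_a$ by
$t_{a+1},\dotsc,t_{b-1}$, starting from the innermost, and write $\partial_c$ for
restriction to the face $t_c=0$.

\begin{defn}
A \emph{cubical Toda system} $X$ consists of objects $X_1,\dotsc,X_N$ and maps
$F_{ab}:C^{b-a-1}X_a\to X_b$, for $a<b$, such that
\begin{equation}\label{ecub}
\partial_cF_{ab}=F_{cb}\cdot F_{ac}\qquad(a<c<b).
\end{equation}
Its underlying linear diagram has maps $f_a=F_{a,a+1}$. A \emph{morphism} from $X$
to a system $Y$ with maps $G_{ab}$ consists of maps $\varphi_b:X_b\to Y_b$ with
$\varphi_b\cdot F_{ab}=G_{ab}\cdot\varphi_a$. It is a \emph{weak equivalence} if
every $\varphi_b$ is one.
\end{defn}

\begin{defn}
An \emph{$(a,b)$-family} for $X$, with target $W$, is a collection of maps
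$g_c:C^{b-c-1}X_c\to W$ $(a\leq c<b)$ with $\partial_eg_c=g_e\cdot F_{ce}$ for
$c<e<b$. For example, $(F_{cb})_{a\leq c<b}$ is such a family, with target $X_b$.

Let $g$ be an $(a+1,b)$-family, where $a\geq1$. For $a<c<e<b$ we have
$$
\partial_e(g_c\cdot F_{ac})=g_e\cdot F_{ce}\cdot F_{ac}=\partial_c(g_e\cdot F_{ae}).
$$
So there is a map $o(g):\partial C^{b-a-1}X_a\to W$ equal to $g_c\cdot F_{ac}$ on the
face $t_c=0$. The \emph{value} of $X$ is
$$
T(X):=o\big((F_{cN})_{2\leq c<N}\big):\ L^nX_1\longrightarrow X_N.
$$
\end{defn}

A morphism $\varphi:X\to Y$ satisfies
$\varphi_N\cdot F_{cN}\cdot F_{1c}=G_{cN}\cdot G_{1c}\cdot\varphi_1$ for $1<c<N$. So
the value is natural:
\begin{equation}\label{enat}
\varphi_N\circ T(X)=T(Y)\circ L^n\varphi_1 .
\end{equation}

\supsect{B}{Iterated mapping cones}

\begin{defn}
Let $P_{ab}=P_{ab}(X)$ be the target of the universal $(a,b)$-family. It is the
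coequalizer which imposes the relations $\partial_eg_c=g_e\cdot F_{ce}$ on
$\bigvee_{a\leq c<b}C^{b-c-1}X_c$; in particular $P_{bb}=\ast$. It depends,
functorially, only on the part of $X$ with indices less than $b$. The family
$(F_{cb})$ defines a map
$$
\lambda_{ab}:P_{ab}\longrightarrow X_b .
$$
We call $X$ \emph{cofibrant} if every $\lambda_{ab}$ is a cofibration. For $a=b$
this says that $X_b$ is cofibrant.
\end{defn}

These are exactly the strongly cofibrant systems of \cite{Kh}; see Lemma
\ref{llatch}.

\begin{lemma}\label{lcones}
For $a<b$ there are pushout squares
$$
\xymatrix{
\partial C^{b-a-1}X_a\ar[r]\ar[d] & P_{a+1,b}\ar[d] &&
P_{a,b-1}\ar[r]^{\lambda_{a,b-1}}\ar[d]_{i} & X_{b-1}\ar[d]\\
C^{b-a-1}X_a\ar[r] & P_{ab} && CP_{a,b-1}\ar[r] & P_{ab}.}
$$
Hence $P_{ab}/P_{a+1,b}=\Sigma^{b-a-1}X_a$ and
$P_{ab}/CP_{a,b-1}=X_{b-1}/P_{a,b-1}$.
\end{lemma}

\begin{proof}
An $(a,b)$-family is an $(a+1,b)$-family $g$ together with an extension $g_a$ of
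$o(g)$. This gives the first square. For the second, separate off the last member
$g_{b-1}:X_{b-1}\to W$ instead. Since $C$ preserves colimits, the relations with
$e<b-1$ say that the other members form a map $CP_{a,b-1}\to W$. The relations with
$e=b-1$ say that this map restricts to $g_{b-1}\circ\lambda_{a,b-1}$ on $P_{a,b-1}$.
\end{proof}

\begin{lemma}\label{lcof}
If $\lambda_{11},\dotsc,\lambda_{1,N-1}$ and $\lambda_{2N}$ are cofibrations, then
$X$ is cofibrant.
\end{lemma}

\begin{proof}
Let $\lambda_{ab}$ be the listed map with target $X_b$, and assume by induction that
$X_c$ is cofibrant for $c<b$. By (M1) and the first square above, the maps
$\ast=P_{bb}\to P_{b-1,b}\to\dotsb\to P_{ab}$ are cofibrations. Composing with
$\lambda_{ab}$ shows that $\lambda_{cb}$ is a cofibration for $a\leq c\leq b$.
\end{proof}

\section{From cubical to recursive systems}\label{sone}

We first express every recursive value as a cubical one. We then construct the
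recursive system of a cofibrant cubical system, and compare the two values.

\supsect{A}{The cubical system of a recursive system}

\begin{defn}\label{dU}
Let $R$ be a recursive system. Put $Y_1=X_1$, $Y_2=X_2$, and $Y_b=Z_{2b}$ for
$b\geq3$. Let $\rho_b:X_b\to Y_b$ and, for $b\geq2$, $p_b:Y_b\to Q_{2b}$ be the
projections; here $\rho_1$, $\rho_2$ and $p_2$ are identities. Let $UR$ consist of
the objects $Y_b$ and the maps
$$
G_{ab}:=\begin{cases}
f_1 & a=1,\ b=2,\\
H_{1b}\circ Cq & a=1,\ b\geq3,\\
\beta_{2b}\circ p_{b-1} & a\geq2,\ b=a+1,\\
0 & a\geq2,\ b\geq a+2.
\end{cases}
$$
By Remark \ref{rquot} the $Y_b$ are cofibrant, and the $\rho_b$ form a weak
equivalence between the underlying linear diagrams of $R$ and $UR$.
\end{defn}

\begin{prop}\label{pU}
$UR$ is a cubical Toda system, and $T(UR)=\wT(R)\circ\zeta$.
\end{prop}

\begin{proof}
For $a\geq2$ both sides of \eqref{ecub} vanish. Indeed $G_{ab}=0$, while
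$G_{cb}\cdot G_{ac}$ either has a zero factor or contains $p_c\circ\beta_{2c}=0$.

For $3\leq c<N$ the definition of $\alpha_{1c}$ says that
$p_c\circ H_{1c}=\alpha_{1c}\circ\pi$. Hence $p_c\circ G_{1c}=\alpha_{1c}\circ q$,
which also holds for $c=2$. So for $3\leq b\leq N$,
\begin{equation}\label{ekey}
G_{cb}\cdot G_{1c}=\begin{cases}
0 & 1<c<b-1,\\
\beta_{2b}\circ\alpha_{1,b-1}\circ q & c=b-1.
\end{cases}
\end{equation}
If $b<N$, these are the faces of $H_{1b}\circ Cq$, by \eqref{efaces} and
\eqref{esquare}. This proves \eqref{ecub} for $a=1$. If $b=N$, the left side of
\eqref{ekey} lists the faces of $T(UR)$, and the right side those of
$\wT(R)\circ\zeta$.
\end{proof}

\supsect{B}{The recursive system of a cubical system}

\begin{defn}\label{dV}
Let $X$ be a cofibrant cubical system. Put
$$
Q_{ab}:=X_b/P_{ab}\qquad\text{and, for $a<b$,}\qquad Z_{ab}:=X_b/CP_{a,b-1}.
$$
By Lemma \ref{lcones}, $\lambda_{ab}$ induces maps
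\begin{align*}
\alpha_{ab}&:\ \Sigma^{b-a-1}X_a=P_{ab}/P_{a+1,b}\longrightarrow Q_{a+1,b},\\
\beta_{ab}&:\ Q_{a,b-1}=P_{ab}/CP_{a,b-1}\longrightarrow Z_{ab},\\
H_{ab}&:\ C\Sigma^{b-a-2}X_a=CP_{a,b-1}/CP_{a+1,b-1}\longrightarrow Z_{a+1,b}
\qquad(b-a\geq2).
\end{align*}
Thus $\alpha_{ab}$ and $H_{ab}$ are the unique maps of quotients induced by $F_{ab}$,
and $\beta_{ab}$ is the one induced by $f_{b-1}$. Let $VX$ consist of the underlying
linear diagram of $X$ and the maps $H_{ab}$.
\end{defn}

\begin{prop}\label{pV}
$VX$ is a recursive Toda system, whose associated objects and maps are those just
defined. The projections $\rho_b$ form a weak equivalence of cubical systems
$\rho:X\to UVX$.
\end{prop}

\begin{proof}
By (M3), $\alpha_{ab}$ and $\beta_{ab}$ are cofibrations with cofiber $Q_{ab}$. For
$b=a+1$ both equal $f_a$. For $b-a\geq2$, write $P=P_{a,b-1}$ and $P'=P_{a+1,b-1}$.
Then \eqref{esquare} is the right hand square below, which is a quotient of the
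commutative square on the left:
$$
\xymatrix{
P\ar[r]\ar[d] & X_{b-1}\ar[d]^{f_{b-1}} && P/P'\ar[r]\ar[d] & X_{b-1}/P'\ar[d]\\
CP\ar[r] & X_b && CP/CP'\ar[r] & X_b/CP'.}
$$
The corner map on the left is $\lambda_{ab}$, by Lemma \ref{lcones}. Since cofibers
commute with pushouts, the corner map on the right is $P_{ab}/CP'\to X_b/CP'$. This
is a cofibration by (M3). The top map is the cofibration $\alpha_{a,b-1}$, and the
left map is the cone inclusion of the cofibrant object $\Sigma^{b-a-2}X_a$. So the
square is strongly cofibrant.

Its bottom map has cofiber $X_b/CP=Z_{ab}$, by (M3). The maps between its vertical
and its horizontal cofibers are induced by $F_{ab}$ and $f_{b-1}$ respectively, so
they are $\alpha_{ab}$ and $\beta_{ab}$. This proves the first statement.

We know from Definition \ref{dU} that $\rho$ is a weak equivalence of linear
diagrams. It remains to check $\rho_b\cdot F_{ab}=G_{ab}\cdot\rho_a$ for $b-a\geq2$.
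For $a=1$ this is the definition of $H_{1b}$. For $a\geq2$ both sides vanish, since
$F_{ab}$ factors through $CP_{2,b-1}$.
\end{proof}

We obtain the first half of the comparison, \cite[Theorem 3.37]{Kh}.

\begin{thm}\label{tone}
For every cofibrant cubical Toda system $X$ the square
$$
\xymatrix@C=60pt{
L^nX_1\ar[r]^{T(X)}\ar[d]_{\zeta}^{\simeq} & X_N\ar[d]^{\rho_N}_{\simeq}\\
\Sigma^nX_1\ar[r]^{\wT(VX)} & Z_{2N}}
$$
commutes, and its vertical maps are weak equivalences.
\end{thm}

\begin{proof}
Since $\rho_1=\Id$, naturality \eqref{enat} and Proposition \ref{pU} give
$$
\rho_N\circ T(X)=T(UVX)=\wT(VX)\circ\zeta .
$$
The vertical maps are weak equivalences by \S\ref{nota} and Proposition \ref{pV}.
\end{proof}

\section{From recursive to cubical systems}\label{stwo}

The system $UR$ already has the required value, so we need only make it cofibrant.
This is done one object at a time, as for diagrams on a direct category (cf.\
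\cite[\S5.1]{Hov}).

\begin{lemma}\label{lrepl}
Every cubical system $Y$ admits a weak equivalence $\varphi:X'\to Y$ with $X'$
cofibrant.
\end{lemma}

\begin{proof}
Suppose $X'$ and $\varphi$ are defined for indices less than $b$. Let $a=1$ if $b<N$,
and $a=2$ if $b=N$. Factor the composite $P_{ab}(X')\to P_{ab}(Y)\to Y_b$ as a
cofibration followed by a weak equivalence:
$$
P_{ab}(X')\xrightarrow{\ \lambda_{ab}\ }X'_b\xrightarrow{\ \varphi_b\ }Y_b .
$$
The first map is an $(a,b)$-family, that is, a choice of all the structure maps with
target $X'_b$ subject to \eqref{ecub}. The factorization says that $\varphi$ is
compatible with them. The resulting system is cofibrant by Lemma \ref{lcof}.
\end{proof}

\begin{thm}\label{ttwo}
For every recursive Toda system $R$ there are a cofibrant cubical Toda system $X'$
and a weak equivalence $\varphi:X'\to UR$ with $\varphi_b=\Id$ for $b\leq3$. The
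underlying linear diagrams of $X'$ and $R$ are weakly equivalent, and the square
$$
\xymatrix@C=60pt{
L^nX_1\ar[r]^{T(X')}\ar[d]_{\zeta}^{\simeq} & X'_N\ar[d]^{\varphi_N}_{\simeq}\\
\Sigma^nX_1\ar[r]^{\wT(R)} & Z_{2N}}
$$
commutes. In particular $T(X')\approx\wT(R)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lrepl} to $UR$. The maps $\lambda_{11}$, $\lambda_{12}$ and
$\lambda_{13}$ of $UR$ are already cofibrations, because \eqref{esquare} is strongly
cofibrant for $(a,b)=(1,3)$. So we may take $\varphi_b=\Id$ for $b\leq3$. The linear
diagrams are connected by $\varphi$ and $\rho$. Finally, \eqref{enat} and Proposition
\ref{pU} give $\varphi_N\circ T(X')=T(UR)=\wT(R)\circ\zeta$.
\end{proof}

\section{Translation into diagrams of cubes}\label{sdiag}

In \cite{Kh}, cofibrancy, the construction $V$, and the replacement $X'$ are all
phrased in terms of cubes. We check that they agree with the notions used above, and
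that the choice of replacement does not matter.

\supsect{A}{The diagram of a cubical system}

Diagrams $\mathbb{A}$ on a finite poset have a projective model structure, with
objectwise weak equivalences and fibrations. Its cofibrant objects, called
\emph{strongly cofibrant} in \cite{Kh}, are those for which each latching map
$\operatorname{colim}_{w<v}\mathbb{A}(w)\to\mathbb{A}(v)$ is a cofibration
\cite[Theorem 5.1.3]{Hov}.

\begin{defn}
Write $[a,b)=\{a,\dotsc,b-1\}$. Let $\mathcal{J}$ be the poset of subsets
$S\subseteq[1,N)$ such that $N-1\in S$ implies $1\in S$. It is the product of the
cube of subsets of $[2,N-1)$ with the chain
$\emptyset\subset\{1\}\subset\{1,N-1\}$. So a $\mathcal{J}$-diagram is a pair of
composable maps of $n$-cubes.

For $S\in\mathcal{J}$, let $c$ be the least positive integer not in $S$, and let $m$
be the number of elements $s>c$ of $S$. Given a cubical system $X$, put
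$DX(S):=C^mX_c$, with one cone coordinate $t_s$ for each such $s$. Adjoining an
element $s>c$ to $S$ acts as the inclusion of the face $t_s=0$. Adjoining $c$ acts
as $F_{ce}$, coned in the remaining coordinates, where $e$ is the next integer not
in $S$. By \eqref{ecub} this defines a $\mathcal{J}$-diagram $DX$, natural in $X$.
\end{defn}

This is the diagram of \cite[(2.20)]{Kh}, with subsets in place of binary sequences.
There $X$ is called strongly cofibrant when $DX$ is.

\begin{lemma}\label{llatch}
$X$ is cofibrant if and only if $DX$ is strongly cofibrant.
\end{lemma}

\begin{proof}
Let $S$, $c$ and $m$ be as above. Put $a=2$ if $N-1\in S$, and $a=1$ otherwise. The
latching object at $S$ can be computed on the proper subsets of $S$ containing
$[1,a)$. For $a=2$ these are cofinal, since adjoining $1$ is left adjoint to their
inclusion. They form a cube without its last vertex, so the colimit is glued from
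the objects $DX(S\setminus\{s\})$, $s\geq a$, along the $DX(S\setminus\{s,s'\})$.
The elements $s<c$ contribute $C^mP_{ac}$, the elements $s>c$ contribute
$\partial C^mX_c$, and the mixed pairs glue these along $\partial C^mP_{ac}$. So the
latching map is
$$
C^mP_{ac}\cup_{\partial C^mP_{ac}}\partial C^mX_c\longrightarrow C^mX_c .
$$
If $X$ is cofibrant, this is a cofibration by (M1). Conversely, the latching maps
with $m=0$ are precisely the maps listed in Lemma \ref{lcof}.
\end{proof}

\begin{remark}\label{rtot}
The \emph{total cofiber} of a cube is the quotient of its last vertex by all the
edges ending there. In \cite[Definition 3.30]{Kh}, $H_{ab}$ is defined by taking
total cofibers in a map of cubes whose last component is $F_{ab}$. The edges ending
at the two last vertices are the faces $t_c=0$ and the maps $F_{cb}$, respectively,
for $a<c<b-1$. The total cofibers are therefore $C\Sigma^{b-a-2}X_a$ and
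$X_b/CP_{a+1,b-1}$, so our $VX$ is the system defined there.

In the same way, the total cofibers of the three $n$-cubes of $DX$ form the sequence
\begin{equation}\label{etot}
\Sigma^nX_1\xrightarrow{\ \alpha_{1,N-1}\ }Q_{2,N-1}
\xrightarrow{\ \beta_{2N}\ }Z_{2N}
\end{equation}
of $VX$, and $\rho_N$ is the projection onto the last of them. So the square in
Theorem \ref{tone} is the square of \cite[Theorem 3.37]{Kh}.
\end{remark}

\supsect{B}{The diagram of a recursive system}

\begin{defn}
For a recursive system $R$, the $\mathcal{J}$-diagram $\wD R$ of
\cite[(3.12)]{Kh} is as follows, in the notation of Definition \ref{dU}. It has $Y_c$
at $[1,c)$ for $1\leq c\leq N$, it has $C\Sigma^{b-3}X_1$ at $[2,b)$ for
$3\leq b<N$, and it has $\ast$ elsewhere. The edges between the listed vertices are
the maps $G_{c,c+1}$, the maps $H_{1b}$, and
$$
X_1\xrightarrow{\ i\ }CX_1\xrightarrow{\ i\pi\ }C\Sigma X_1
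\xrightarrow{\ i\pi\ }\dotsb\xrightarrow{\ i\pi\ }C\Sigma^{n-1}X_1 .
$$
Recursive systems $R$ and $R'$ are \emph{equivalent} if $\wD R\approx\wD R'$.
\end{defn}

\begin{lemma}\label{ltheta}
If $X$ is cofibrant, a weak equivalence $X\to UR$ induces a weak equivalence
$DX\to\wD R$.
\end{lemma}

\begin{proof}
The map $DX\to DUR$ is a weak equivalence by (M1). Define $DUR\to\wD R$ to be the
identity at $[1,c)$, $Cq$ at $[2,b)$, and zero elsewhere. This commutes with the
edges ending at $[1,c)$ by the definition of the $G_{ac}$, and with those ending at
$[2,b)$ by \eqref{efaces}. For the other edges the target is $\ast$. Away from the
vertices $[1,c)$, each object of either diagram is $\ast$ or a cone on a cofibrant
object. So this map is also a weak equivalence.
\end{proof}

We can now state the second half of the comparison in the form of
\cite[Propositions 4.2 and 4.16, Theorem 4.17]{Kh}, allowing any choice of
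replacement.

\begin{thm}\label{tthree}
Let $R$ be a recursive Toda system.
\begin{enumerate}
\item[(a)] The diagram $\wD R$ has a strongly cofibrant replacement $DX'\to\wD R$,
where $X'$ is the cubical system of Theorem \ref{ttwo}.
\item[(b)] If $X$ is any cubical system such that $DX$ is strongly cofibrant and
$DX\approx\wD R$, then $VX$ is equivalent to $R$, and $T(X)\approx\wT(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemmas \ref{llatch} and \ref{ltheta}. In (b), $X$ is cofibrant,
and Lemma \ref{ltheta} applied to $\rho$ gives $\wD VX\approx DX\approx\wD R$.

The diagrams $DX$ and $DX'$ are cofibrant and weakly equivalent, so they map by weak
equivalences to a common cofibrant and fibrant diagram. Taking the three total
cofibers is a left Quillen functor for the projective structures. Indeed its right
adjoint places each object at the last vertex of a cube, with $\ast$ elsewhere, and
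this preserves fibrations and trivial fibrations. A left Quillen functor preserves
weak equivalences of cofibrant objects, so \eqref{etot} gives
$\wT(VX)\approx\wT(VX')$. By Theorems \ref{tone} and \ref{ttwo},
\[
T(X)\approx\wT(VX)\approx\wT(VX')\approx T(X')\approx\wT(R).\qedhere
\]
\end{proof}

\end{document}
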